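\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Grp}{\mathscr{G}}
\newcommand{\Hrp}{\mathscr{H}}
\newcommand{\rot}{\mathsf{R}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\nul}{\operatorname{Null}}

\title{A short computation of the index and nullity of the Lawson surfaces $\xi_{g,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kapouleas and Wiygul that, for every $g\ge2$, the Lawson surface $\xi_{g,1}\subset\Sph^3$ has index $2g+3$ and nullity $6$, so that all its Jacobi fields come from rotations. The proof rests on three positive Jacobi fields on a fundamental triangle and on a comparison of Fourier modes, made by rescaling the imaginary part of a test function.
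\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background and discussion of the proof}

Few closed minimal surfaces in the round three-sphere $\Sph^3$ have known index and nullity. For the Lawson surfaces $\xi_{g,1}$ \cite{Lawson} with $g\ge2$, Kapouleas and Wiygul \cite{KW} found the values $2g+3$ and $6$. The purpose of this article is to give a short proof of their result, which is Theorem \ref{Mtheorem} below.

The proof in \cite{KW} splits functions into four classes according to their parities under two reflections. Most of the work goes into the two classes of mixed parity. These require the signs of several Jacobi fields on large parts of the surface, obtained with a discrete derivative, and then separate arguments for even and odd genus \cite[6.12--6.17]{KW}. Recently Karpukhin and Schulz \cite{KS} gave a second proof. Their method combines an equivariant form of the Ejiri--Micallef comparison between area and energy \cite{EM}, a sharp bound for the first Laplace eigenvalue, the action of the symmetry group on transverse-traceless tensors, and a spectral lemma for the dihedral group. It needs only half of the symmetries, and so it applies to a possibly larger class of surfaces, which we do not treat.

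Our proof uses none of the tools just listed. The only result on the Lawson surfaces that we quote is their construction. Two observations account for the savings. First, the Jacobi fields we need have an evident sign on one edge of Lawson's quadrilateral, and stability carries that sign across a fundamental triangle (Lemma \ref{L:D}). This replaces the Alexandrov reflection of \cite[4.11]{KW}. Second, in the mixed classes the Fourier modes of the rotational symmetry differ only in one boundary condition, which couples the real and imaginary parts of a function. Shrinking the imaginary part lowers the second variation and moves a function to a lower mode. Rotations give a Jacobi field in mode $1$, and this determines the signs in all the other modes (Proposition \ref{P:mixed}).

Several ideas are taken from \cite{KW}: the four classes, the sliding argument of Lemma \ref{L:graph}, the use of the three sides of the triangle in Lemma \ref{L:N}, and the counts in Proposition \ref{P:pure}. These counts go back to Choe \cite{Choe} and Montiel--Ros \cite{MR}. The reflection symmetries were established by Choe and Soret \cite{CS}. That the lowest eigenvalues of dihedral modes are ordered was shown for planar Dirichlet problems by Helffer, M.~and T.~Hoffmann-Ostenhof, and Nadirashvili \cite{HHHN}, whose work also underlies the spectral lemma of \cite{KS}. Monotonicity in a Fourier parameter is used as well in Wiygul's study of saddle towers \cite{W}. All that we need of these arguments is proved below.

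\subsection*{Notation and conventions}

We fix $m:=g+1\ge3$ and $\theta:=\pi/m$. Points of $\Sph^3\subset\C^2$ are written $(z,w)=(x^1+ix^2,\,x^3+ix^4)$. For a closed connected embedded minimal surface $M\subset\Sph^3$ and a domain $U\subset M$ we set
$$
\Lcal:=\Delta+|A|^2+2,\qquad Q_U(u,v):=\int_U \nabla u\cdot\nabla v-(|A|^2+2)uv,\qquad Q_U(u):=Q_U(u,u),
$$
and $Q:=Q_M$. For complex-valued functions $Q_U(a+ib):=Q_U(a)+Q_U(b)$. Eigenvalues are defined by $\Lcal u=-\lambda u$, and a \emph{Jacobi field} is a solution of $\Lcal u=0$ on $M$. By unique continuation a nonzero Jacobi field vanishes on no nonempty open set. Boundary values of $H^1$ functions are understood as traces.

If $V$ is a space of $H^1$ functions on $M$ defined by symmetry conditions, then $\ind V$ and $\nul V$ are the numbers of negative and of zero eigenvalues of $\Lcal$ on $V$, counted with multiplicity. For $V=H^1(M)$ they are the index and nullity of $M$. Since $Q\le0$ on the span of the corresponding eigenfunctions,
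\begin{equation}\label{E:codim}
\ind V+\nul V\le n\quad\text{if $Q$ is positive definite on a subspace of $V$ of codimension $\le n$.}
\end{equation}

\section{The Lawson surfaces}

\subsection*{The construction}

Consider the spherical tetrahedron
$$
\Omega:=\{x\in\Sph^3:\ x^1\ge|x^2|\cot\tfrac\theta2,\ \ x^3\ge|x^4|\}.
$$
The points where both inequalities are equalities form a geodesic quadrilateral $\Gamma$, one edge of which is
$$
\ell:=\{(e^{i\theta/2}\cos t,\ e^{i\pi/4}\sin t):\ 0\le t\le\pi/2\}.
$$
We say that sets \emph{tile} a surface if they cover it and have disjoint interiors.

\begin{theorem}[Lawson {\cite[\S6]{Lawson}}; see also {\cite[\S2]{Brendle}}]\label{T:lawson}
There is an embedded minimal disc $D\subset\Omega$ with $\partial D=\Gamma$ whose $4m$ images, under the group generated by the half-turns about the edges of $\Gamma$, tile a smooth closed connected embedded minimal surface $M=\xi_{m-1,1}$ of genus $m-1$.
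\end{theorem}

We will use the involutions
$$
\sigma(z,w):=(\bar z,w),\qquad \tau(z,w):=(z,\bar w),\qquad \rho(z,w):=(e^{i\theta}\bar z,\,i\bar w).
$$
The first two preserve $\Omega$ and $\Gamma$. The third is the half-turn about $\ell$, and its conjugates under $\langle\sigma,\tau\rangle$ are the four half-turns in \ref{T:lawson}.

\begin{lemma}[The disc is a symmetric graph]\label{L:graph}
The map $\Pi(x):=(x^2,x^4)$ takes $D$ homeomorphically onto the ellipse
$E:=\{(x^2)^2/\sin^2\frac\theta2+2(x^4)^2\le1\}$. Moreover $\sigma D=\tau D=D$.
\end{lemma}

\begin{proof}
Substituting the inequalities that define $\Omega$ into $|x|^2=1$, we see that $\Pi(\Omega)\subset E$ and $\Omega\cap\Pi^{-1}(\partial E)=\Gamma$, and that $\Pi$ maps $\Gamma$ homeomorphically onto $\partial E$. Hence every disc in $\Omega$ bounded by $\Gamma$ projects onto $E$, and a point of $\Gamma$ is the only point of $\Omega$ in its fibre. The fibres of $\Pi$ are the orbits of the rotations $\rot_t$ which multiply $x^1+ix^3$ by $e^{it}$. On $\Omega$ the number $x^1+ix^3$ is nonzero with argument in $[0,\pi/2]$.

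Let $D_1,D_2\in\{D,\sigma D,\tau D\}$, possibly equal, and suppose that $\rot_tD_1$ meets $D_2$ for some $t\in(0,\pi]$. Take the largest such $t$, which is at most $\pi/2$, and let $p\in\rot_tD_1\cap D_2$. The points $p$ and $\rot_{-t}p$ of $\Omega$ are distinct and lie in one fibre, so neither is on $\Gamma$. Thus $p$ is interior to both surfaces. Any small further rotation makes the surfaces disjoint, so near $p$ one lies on one side of the other, and by the strong maximum principle they coincide near $p$. Then $\rot_tD_1\cap D_2$ is a nonempty open and closed subset of $D_2$ which misses $\Gamma$, and this is impossible.

Since $D_1$ and $D_2$ can be interchanged, points of $D_1$ and $D_2$ with the same projection are equal. Both discs project onto $E$, and the lemma follows.
\end{proof}

\subsection*{The fundamental triangle and quadrilateral}

By \ref{L:graph} the group $\Grp:=\langle\sigma,\tau,\rho\rangle$ preserves $M$, and $D$ consists of four copies of the triangle
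$$
T:=D\cap\{x^2\ge0,\ x^4\ge0\},
$$
which lies over a quarter of $E$. Its sides are
$$
\alpha:=T\cap\{x^2=0\},\qquad\beta:=T\cap\{x^4=0\},\qquad\text{and}\qquad\ell.
$$
They are fixed pointwise by $\sigma$, $\tau$, and $\rho$ respectively, so they are geodesics of $M$. We call these three maps the \emph{reflections in the sides} of $T$. The $16m$ images of $T$ under $\Grp$ tile $M$.

The quadrilateral $P:=T\cup\rho T$ has sides $\alpha$, $\beta$, $\alpha':=\rho\alpha$, and $\beta':=\rho\beta$. The reflections in the last two are
$$
\sigma':=\rho\sigma\rho:(z,w)\mapsto(e^{2i\theta}\bar z,w),\qquad
\tau':=\rho\tau\rho:(z,w)\mapsto(z,-\bar w).
$$
The group $\Hrp:=\langle\sigma,\sigma'\rangle\times\langle\tau,\tau'\rangle$ has order $2m\cdot4$, and $\Grp=\Hrp\cup\Hrp\rho$. So the $8m$ images of $P$ under $\Hrp$ tile $M$.

Let $\nu$ be a unit normal on $M$. Each of $\sigma,\tau,\rho$ reverses the orientation of $M$, and only $\rho$ preserves that of $\Sph^3$. Therefore
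\begin{equation}\label{E:nu}
\nu\circ h=h\nu\quad(h\in\Hrp),\qquad\nu\circ\rho=-\rho\nu.
\end{equation}

\section{Jacobi fields}

Every Killing field $K$ of $\Sph^3$ induces a Jacobi field $K\cdot\nu$. Jacobi fields not of this form are called \emph{exceptional}.

\begin{lemma}[Rotations act nontrivially]\label{L:killing}
If $K\ne0$, then $K\cdot\nu$ is not identically zero.
\end{lemma}

\begin{proof}
Otherwise $K$ restricts to a Killing field of $M$, which vanishes because $M$ has genus at least two. But the zero set of $K$ is empty or a great circle.
\end{proof}

\begin{definition}[One Jacobi field for each side]
For $s\in\{\alpha,\beta,\ell\}$ we set $J_s:=K_s\cdot\nu$, where, as vectors in $\C^2$,
$$
K_\alpha:=(iz,0),\qquad K_\beta:=(0,-iw),\qquad K_\ell:=(-x^3,x^1).
$$
\end{definition}

\begin{lemma}[Symmetries and signs]\label{L:J}
For a suitable choice of $\nu$ the following hold.
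\\ (i) Each $J_s$ is even under the reflections in the two sides of $T$ other than $s$. Moreover $J_\alpha$ is odd under $\sigma$ and $J_\beta$ is odd under $\tau$.
\\ (ii) On the interior of $\ell$ we have $J_\alpha\ge0$, $J_\beta\ge0$, and $J_\ell>0$.
\\ (iii) $J_\ell\ge0$ on $T$.
\end{lemma}

\begin{proof}
The field $K_\alpha$ is reversed by $\sigma$ and $\rho$ and preserved by $\tau$. The field $K_\beta$ is reversed by $\tau$ and $\rho$ and preserved by $\sigma$. The field $K_\ell$ is preserved by $\sigma$ and $\tau$. With \eqref{E:nu} this gives (i).

The two faces of $\Omega$ through $\ell$ have the orthonormal outward normals $n_1=(ie^{i\theta/2},0)$ and $n_2=(0,ie^{i\pi/4})$. Because $D\subset\Omega$, the outward unit conormal of $D$ along the interior of $\ell$ is $c_1n_1+c_2n_2$ with functions $c_1,c_2\ge0$. We choose $\nu$ so that $\nu=c_2n_1-c_1n_2$ there. Then (ii) follows from
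$$
J_\alpha=c_2|z|,\qquad J_\beta=c_1|w|,\qquad J_\ell=c_2x^3\sin\tfrac\theta2+c_1x^1\sin\tfrac\pi4 .
$$

Near $\Omega$ the map $\Pi$ is a submersion whose fibres are the orbits of $K_\ell$. So, up to a fixed sign, $J_\ell$ has the sign of the Jacobian of $\Pi|_D$. This Jacobian does not change sign, since $\Pi|_D$ is a homeomorphism. Now (iii) follows from (ii).
\end{proof}

\section{Eigenfunctions}

\subsection*{The triangle and the quadrilateral}

\begin{lemma}[The Dirichlet condition on one side]\label{L:D}
Let $s$ be a side of $T$. Then $J_s>0$ on $T\setminus s$. If $u\in H^1(T)$ vanishes on $s$, then $Q_T(u)\ge0$, with equality only if $u$ is a multiple of $J_s$. For $s=\ell$ equality holds only if $u=0$.
\end{lemma}

\begin{proof}
Suppose first that we know $J_s\ge0$ on $T$. By \ref{L:J}.i, $J_s$ is then nonnegative on a neighborhood of $T\setminus s$ in $M$. By \ref{L:killing} and the strong maximum principle it is positive on $T\setminus s$. It also has zero normal derivative on the other two sides. For smooth $u$ vanishing near $s$, integration by parts therefore gives Jacobi's identity
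$$
Q_T(u)=\int_TJ_s^2\,|\nabla(u/J_s)|^2 .
$$
By density and Fatou's lemma this holds with $\ge$ for every $u\in H^1(T)$ vanishing on $s$, which gives the inequality and its equality case.

By \ref{L:J}.iii this applies to $s=\ell$, and by \ref{L:J}.ii no nonzero multiple of $J_\ell$ vanishes on $\ell$. The case $s=\ell$ is thus proved.

For $s\in\{\alpha,\beta\}$ let $v:=\max(-J_s,0)$ on $T$. By \ref{L:J}, $v$ vanishes on $\ell\cup s$, and $J_s$ has zero normal derivative on the remaining side. So $Q_T(v)=-Q_T(J_s,v)=0$, and the case $s=\ell$ gives $v=0$. Hence $J_s\ge0$ on $T$, and the first paragraph applies.
\end{proof}

\begin{lemma}[The Neumann condition on all sides]\label{L:N}
The second Neumann eigenvalue of $\Lcal$ on $T$ is positive.
\end{lemma}

\begin{proof}
Suppose that a second eigenfunction $u$ has eigenvalue $\lambda\le0$. It is smooth on $T$, since its $\Grp$-invariant extension is an eigenfunction on $M$. It changes sign, since it is orthogonal to the positive first eigenfunction. Let $U_+$ and $U_-$ be components of $\{u>0\}$ and $\{u<0\}$ in the closed triangle $T$.

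The Lipschitz function $v$ equal to $u$ on $U_+$ and to $0$ elsewhere satisfies $Q_T(v)=\lambda\int_Tv^2\le0$. It is nonzero and vanishes on $U_-$, so it is not a multiple of any $J_s$. By \ref{L:D} it cannot vanish identically on any side. Thus $U_+$ meets the interior of every side, and likewise so does $U_-$.

Choose a point of $U_+$ and a point of $U_-$ in the interior of each side. In the cyclic order of these six points the sign changes at least three times, hence at least four times. So four of them lie alternately in $U_+$ and $U_-$. A path in $U_+$ and a path in $U_-$ then join interlaced pairs of boundary points of the disc $T$ without meeting, which contradicts the Jordan curve theorem.
\end{proof}

\begin{corollary}[Positivity on $P$]\label{C:P}
The form $Q_P$ is positive definite on each of the following.
\\ (i) A subspace $X\subset H^1(P)$ of codimension one.
\\ (ii) The space of functions in $H^1(P)$ which vanish on $\alpha\cup\beta'$.
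\end{corollary}

\begin{proof}
(i) Write $u=u_++u_-$ with $u_\pm\circ\rho=\pm u_\pm$, so that $Q_P(u)=2Q_T(u_+)+2Q_T(u_-)$. Let $X$ consist of those $u$ for which $u_+|_T$ is $L^2$-orthogonal to the first Neumann eigenfunction of $T$. Apply \ref{L:N} to $u_+$, and \ref{L:D} to $u_-$, which vanishes on $\ell$.

(ii) On $T$ the function $u$ vanishes on $\alpha$ and $u\circ\rho$ vanishes on $\beta$. By \ref{L:D}, $Q_P(u)=Q_T(u)+Q_T(u\circ\rho)\ge0$, and equality forces $u=cJ_\alpha$ and $u\circ\rho=c'J_\beta$ on $T$. Then $cJ_\alpha=c'J_\beta$ on $\ell$. At the vertex $\ell\cap\alpha$ we have $J_\alpha=0<J_\beta$, and at $\ell\cap\beta$ we have $J_\beta=0<J_\alpha$. So $c=c'=0$.
\end{proof}

\subsection*{The four parity classes}

The commuting reflections $\tau$ and $\tau'$ split $H^1(M)$ into the four spaces
$$
V^{\pm\pm}:=\{u\in H^1(M):\ u\circ\tau=\pm u,\ \ u\circ\tau'=\pm u\},
$$
where the first sign refers to $\tau$ and the second to $\tau'$. Every eigenspace of $\Lcal$ splits accordingly. By \ref{L:J}.i we have $J_\alpha\in V^{++}$ and $J_\beta\in V^{--}$.

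\begin{prop}[Equal parities]\label{P:pure}
The following hold.
\\ (i) $\ind V^{--}=0$ and $\nul V^{--}=1$.
\\ (ii) $\ind V^{++}=2m-1$ and $\nul V^{++}=1$.
\end{prop}

\begin{proof}
(i) A function $u\in V^{--}$ vanishes on $M\cap\{x^3x^4=0\}$, which contains every image of $\beta$ under $\Grp$. Applying \ref{L:D} on each triangle gives $Q(u)\ge0$. If $u$ is a Jacobi field, then equality holds, so $u$ is a multiple of $J_\beta$ on $T$ and hence on $M$.

(ii) For $u\in V^{++}$ we have $Q(u)=4\sum_hQ_P(u\circ h)$, where $h$ runs over the $2m$ elements of $\langle\sigma,\sigma'\rangle$. Imposing the $2m$ linear conditions $(u\circ h)|_P\in X$, we obtain from \ref{C:P}.i and \eqref{E:codim} that
$$
\ind V^{++}+\nul V^{++}\le2m .
$$
As $J_\alpha\in V^{++}$, it remains to show that $\ind V^{++}\ge2m-1$.

For each such $h$ let $u_h$ equal $J_\alpha$ on the four images of $hP$ under $\langle\tau,\tau'\rangle$, and $0$ elsewhere. Since $J_\alpha$ vanishes on every image of $\alpha$ under $\Grp$, we have $u_h\in V^{++}$ and $Q(u_h)=Q(J_\alpha,u_h)=0$. The supports of the $u_h$ have disjoint interiors, so those with $h\ne\mathrm{id}$ span a space of dimension $2m-1$ on which $Q$ vanishes. If $\ind V^{++}<2m-1$, some $u\ne0$ in this space is $L^2$-orthogonal to all eigenfunctions in $V^{++}$ with negative eigenvalue. Then $Q(u)=0$ makes $u$ a Jacobi field, which is impossible because $u$ vanishes on $P$.
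\end{proof}

\begin{prop}[Mixed parities]\label{P:mixed}
Each of $V^{+-}$ and $V^{-+}$ has index $1$ and nullity $2$.
\end{prop}

\begin{proof}
Composition with $\rho$ interchanges the two spaces, so we consider only $V^{+-}$.

\emph{Step 1: Fourier modes.}
The rotation $r:=\sigma'\sigma:(z,w)\mapsto(e^{2i\theta}z,w)$ has order $m$. It splits $V^{+-}\otimes\C$ into the $m$ spaces on which $u\circ r=e^{2ik\theta}u$, with $k$ taken modulo $m$. Each is preserved by the antilinear involution $u\mapsto\overline{u\circ\sigma}$, which commutes with $\Lcal$. Each is therefore the complexification of the real space of fixed points,
$$
W_k:=\{u\in V^{+-}\otimes\C:\ u\circ\sigma=\bar u,\ \ u\circ\sigma'=e^{2ik\theta}\bar u\}.
$$
This is the space of functions which transform under $\Hrp$ as $z^kx^3$ does, for $0\le k<m$. The index and nullity of $V^{+-}$ are the sums of those of the $m$ spaces $W_k$, counted over $\R$. Since $W_{m-k}=\overline{W_k}$, it suffices to study $0\le k\le m/2$.

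Write $u|_P=a+ib$. Restriction to $P$, whose inverse is extension by reflections, identifies $W_k$ with the space of pairs $(a,b)$ of real functions in $H^1(P)$ such that
\begin{equation}\label{E:bc}
a=b=0\ \text{ on }\beta',\qquad b=0\ \text{ on }\alpha,\qquad a\sin k\theta=b\cos k\theta\ \text{ on }\alpha'.
\end{equation}
Under this identification $Q$ becomes $8m$ times the form
$$
q(a,b):=Q_P(a)+Q_P(b),
$$
which does not depend on $k$. By \ref{C:P}.ii,
\begin{equation}\label{E:b}
Q_P(b)>0\qquad\text{whenever }(a,b)\in W_k\text{ and }b\ne0 .
\end{equation}
Hence $q$ is positive definite on the subspace of $W_k$ where $a\in X$, and \eqref{E:codim} gives
\begin{equation}\label{E:one}
\ind W_k+\nul W_k\le1 .
\end{equation}

\emph{Step 2: The mode $k=1$.}
Let $\psi:=x^3(\nu^1+i\nu^2)-z\nu^3$. Its real and imaginary parts are the Jacobi fields induced by $x^3\partial_1-x^1\partial_3$ and $x^3\partial_2-x^2\partial_3$. By \eqref{E:nu} it transforms under $\Hrp$ as $zx^3$ does, so it is an element $(a_1,b_1)$ of $W_1$. By \ref{L:killing} and unique continuation $b_1\ne0$. From \eqref{E:one} we get $\ind W_1=0$ and $\nul W_1=1$. In other words $q\ge0$ on $W_1$, with equality exactly on the multiples of $(a_1,b_1)$.

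\emph{Step 3: The mode $k=0$.}
The pair $(a_1,0)$ satisfies \eqref{E:bc} with $k=0$, and $q(a_1,0)=-Q_P(b_1)<0$ by \eqref{E:b}. By \eqref{E:one}, $\ind W_0=1$ and $\nul W_0=0$.

\emph{Step 4: The modes $2\le k\le m/2$.}
Here $0<\theta<k\theta\le\pi/2$, so $c:=\tan\theta\cot k\theta\in[0,1)$. If $(a,b)\in W_k$, then $(a,cb)\in W_1$ by \eqref{E:bc}. By Step 2 and \eqref{E:b},
$$
q(a,b)=q(a,cb)+(1-c^2)\,Q_P(b)\ge0 .
$$
Equality forces $b=0$ and makes $(a,0)$ a multiple of $(a_1,b_1)$. As $b_1\ne0$, this means $a=0$. So $\ind W_k=\nul W_k=0$.

Since $m\ge3$, the modes $1$ and $m-1$ are distinct. Summing over all modes gives index $1$ and nullity $2$.
\end{proof}

\begin{theorem}[Kapouleas--Wiygul {\cite[Theorem 6.21]{KW}}]\label{Mtheorem}
For every integer $g\ge2$ the Lawson surface $\xi_{g,1}$ has index $2g+3$ and nullity $6$, and none of its Jacobi fields is exceptional.
\end{theorem}

\begin{proof}
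Adding the contributions of $V^{--}$, $V^{++}$, $V^{+-}$, and $V^{-+}$ from \ref{P:pure} and \ref{P:mixed}, we find that the index is $0+(2m-1)+1+1=2g+3$ and the nullity is $1+1+2+2=6$. By \ref{L:killing} the Killing fields of $\Sph^3$ induce a six-dimensional space of Jacobi fields, which is therefore the whole kernel of $\Lcal$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brendle}
S.~Brendle, \emph{Minimal surfaces in $S^3$: a survey of recent results}, Bull. Math. Sci. \textbf{3} (2013), 133--171.

\bibitem{Choe}
J.~Choe, \emph{Index, vision number and stability of complete minimal surfaces}, Arch. Rational Mech. Anal. \textbf{109} (1990), 195--212.

\bibitem{CS}
J.~Choe and M.~Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\Sph^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{EM}
N.~Ejiri and M.~Micallef, \emph{Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. \textbf{1} (2008), 223--239.

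\bibitem{HHHN}
B.~Helffer, M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, and N.~Nadirashvili, \emph{Spectral theory for the dihedral group}, Geom. Funct. Anal. \textbf{12} (2002), 989--1017.

\bibitem{KW}
N.~Kapouleas and D.~Wiygul, \emph{The index and nullity of the Lawson surfaces $\xi_{g,1}$}, Camb. J. Math. \textbf{8} (2020), 363--405; arXiv:1904.05812.

\bibitem{KS}
M.~Karpukhin and M.~B.~Schulz, \emph{Index and nullity of minimal surfaces via representation theory}, arXiv:2610.03023 (2026).

\bibitem{Lawson}
H.~B.~Lawson, Jr., \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. (2) \textbf{92} (1970), 335--374.

\bibitem{MR}
S.~Montiel and A.~Ros, \emph{Schr\"odinger operators associated to a holomorphic map}, Global differential geometry and global analysis (Berlin, 1990), Lecture Notes in Math., vol. 1481, Springer, 1991, pp.~147--174.

\bibitem{W}
D.~Wiygul, \emph{Morse index of Karcher saddle towers in $\R^2\times\Sph^1(m)$}, arXiv:2608.13451 (2026).

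\end{thebibliography}

\end{document}
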